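# Sharp local energy decay for the damped wave equation on asymptotically Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate of local energy decay for the damped wave equation on $\mathbb R^d$, $d\ge3$, under geometric control. Suppose the metric is Euclidean up to $O(|x|^{-\rho})$ and the damping is $O(|x|^{-1-\rho})$, for any $\rho>0$. With weights $\langle x\rangle^{\pm\delta}$, the rate is $t^{-\min(\delta,d+\rho)}$ in odd dimensions and $t^{-\min(\delta,d)}$ in even dimensions, with no loss of derivatives. For critical damping $O(|x|^{-1})$ of any size, the optimal rate is $t^{-d}\log t$. For more slowly decaying damping, even the rate $t^{-d+\varepsilon}$ can fail.

## 1. Introduction

Let $d\ge3$ and $H=-\operatorname{div}(G(x)\nabla)$, with $G$ real, symmetric and positive definite. We study
$$Lu:=\partial_t^2u+Hu+a(x)\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}\in\dot H^1\times L^2.$$
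Write $b\in S^m$ if $|\partial^\alpha b|\le C_\alpha\langle x\rangle^{m-|\alpha|}$ for all $\alpha$. Our assumptions are:

**(A)** $G-I\in S^{-\rho}$ and $0\le a\in S^{-1-\sigma}$, where $\rho>0$ and $0\le\sigma\le\rho$.

**(GCC)** Every bounded trajectory of positive energy of the Hamiltonian $G(x)\xi\cdot\xi$ meets $\{a>0\}$.

We write $\partial u=(\partial_tu,\nabla u)$ and $B_r=\{|x|<r\}$. The norm of $L^2(\mathbb R^d)$ is $\|\cdot\|$, and that of $L^2(X)$ is $\|\cdot\|_X$. Decay rates refer to weighted norms of $\partial u$, not to their squares.

### Previous results

Bouclet and Royer [BR] proved the rate $t^{-d+\varepsilon}$ for $\sigma=\rho>0$, with weights of order $\delta>d+\frac12$ and the loss of one derivative. They asked whether the short range assumption $\sigma>0$ is sharp. They also suggested that in odd dimensions the rate should improve with the decay of the coefficients. Royer [R] removed the loss of a derivative.

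For $a=0$, Bouclet and Burq [BB] removed the $\varepsilon$ from the bounds on the wave propagators, with weights of order $\delta>d+1$. They left faster decay in odd dimensions open. For $a=0$ and $d$ odd, Bony and Häfner [BH] obtained $t^{-m}$ for $m<\rho-2$, or for $m<\rho-1$ when $d=3$.

The best result I know for the damped equation is due to Fahs and Royer [FR]. (I quote it from memory, and no proof below uses it.) For $\sigma=\rho>0$ and sufficiently strong weights, they compare $u$ with a free wave and gain a factor $t^{-\rho_1}$ for every $\rho_1<\min(\rho,1)$. This gives the rate $t^{-d}$, with an asymptotic profile, in even dimensions, and $t^{-d-\rho_1}$ in odd dimensions.

For $d=3$ and $\rho>1$, Morgan [M], Morgan–Wunsch [MW] and Looi [Lo] proved the generalized Price law $|u|\lesssim t^{-2-\rho}$ for regular data, assuming a weak form of local energy decay. Luk and Oh [LO] compute tails in odd dimensions for coefficients with asymptotic expansions.

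### New results

For $t\ge2$ set
$$p(t)=\begin{cases}t^{-d-\sigma}&\text{if }\sigma>0\text{ and }d\text{ is odd},\\ t^{-d}&\text{if }\sigma>0\text{ and }d\text{ is even},\\ t^{-d}\log t&\text{if }\sigma=0.\end{cases}$$

**Theorem 1.** *Assume (A) and (GCC). For every $\delta\ge0$ there is $C$ such that every solution satisfies*
$$\|\langle x\rangle^{-\delta}\partial u(t)\|\le C\big(t^{-\delta}+p(t)\big)\,\|\langle x\rangle^{\delta}\partial u(0)\|,\qquad t\ge2.$$

Free waves with compactly supported data show that $t^{-\delta}$ cannot be improved, and that $t^{-d}$ cannot be improved in even dimensions. The next theorem shows that the other rates are also optimal in their classes of coefficients.

**Theorem 2.** *In each case below there are coefficients with $G$ nontrapping and $a\ge0$, a solution with data in $C_c^\infty$, a constant $c>0$ and times $t_n\to\infty$ such that $\|\partial u(t_n)\|_{B_1}\ge c\,q(t_n)$.*

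- *(a) For any $\sigma>0$: $G=I$, $a\in S^{-1-\sigma}$ and $q(t)=t^{-d-\sigma}$.*
- *(b) For $\sigma=0$: $G=I$, $a\in S^{-1}$ and $q(t)=t^{-d}\log t$.*
- *(c) For any $\sigma\in(-1,0)$: $G=I$, $a\in S^{-1-\sigma}$ and $q(t)=t^{-d+|\sigma|/3}$.*
- *(d) For any $\rho>0$: $a=0$, $G-I\in S^{-\rho}$ and $q(t)=t^{-d-\rho}$.*

Three things are new.

1. Under exactly the hypotheses of [BR], we obtain the optimal rate $t^{-d-\rho}$ for every odd $d$ and every $\rho>0$. There is no $\varepsilon$-loss and no ceiling at $t^{-d-1}$. This improves [BH] and [FR] even when $a=0$.
2. The weights are optimal, endpoint included, in every dimension. In even dimensions with $\sigma>0$, the improvement concerns the weights and not the rate.
3. The question of [BR] on the short range assumption is answered. Their estimate holds for all $a\in S^{-1}$, with no smallness condition, and fails in every larger class $S^{-\alpha}$, $\alpha<1$. I do not claim that the exponent in (c) is optimal.

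### Method

We show that the scaling field $Z=t\partial_t+x\cdot\nabla$ costs a small power less than $t\partial_t$. Deep inside the light cone, $Z$ controls $t\partial_t$, so this small gain can be iterated. In odd dimensions the strong Huygens principle then gives the extra factor $t^{-\sigma}$.

Several ideas are borrowed. Combining $Z$ with interior elliptic estimates goes back to Klainerman–Sideris and to Metcalfe–Tataru–Tohaneanu [MTT]. Repeated commutation with dilations is in the spirit of Jensen–Mourre–Perry. The Huygens principle is used perturbatively in [BH] and [LO]. Placing a propagation estimate between two Bernstein-type inequalities follows [BR] and [BB]. Here spectral cutoffs are replaced by compactly supported time averages of the semigroup, which keep finite speed of propagation.

## 2. Preliminaries

Until Section 8 we assume (A) and (GCC). Put
$$\rho'=\min(\rho,1),\qquad \sigma'=\min(\sigma,\tfrac14),\qquad\kappa=\rho'/16.$$
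Let $\omega(t)=1$ if $\sigma>0$, and $\omega(t)=\log(2+t)$ if $\sigma=0$. Implicit constants may depend on the coefficients, on orders of differentiation and on fixed cutoffs. They never depend on the parameters $T,R,h,\ell,z$.

**The semigroup.** Give $E=\dot H^1\times L^2$ the norm $\|(u_0,u_1)\|_E^2=\int G\nabla u_0\cdot\nabla\bar u_0+|u_1|^2$. The equation defines a contraction semigroup $U(t)=e^{t\mathcal A}$ on $E$ [BR, Section 3]. Integration by parts gives $U(t)^*=JU(t)J$, where $J(u_0,u_1)=(u_0,-u_1)$.

Fix $c_0\ge1$ with $G\le c_0^2I$. Supports spread with speed at most $c_0$, and
$$\|\partial u(t)\|_{B_r}\lesssim\|\partial u(s)\|_{B_{r+c_0(t-s)}},\qquad s\le t.\tag{1}$$

**Hardy's inequality.** For $v\in\dot H^1$ and $r\ge0$,
$$\||x|^{-1}v\|_{\{|x|>r\}}\le2\|\nabla v\|_{\{|x|>r\}}.\tag{2}$$
By duality, $\|g\|_{\dot H^{-1}}\le2\||x|g\|$.

**Commutators.** Let $G^{(m)}=(x\cdot\nabla)^mG$ and $a^{(m)}=(1+x\cdot\nabla)^ma$. Put $L^{(0)}=L$ and, for $m\ge1$,
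$$L^{(m)}=-\operatorname{div}(G^{(m)}\nabla)+a^{(m)}\partial_t.$$
For $m\ge1$ we have $G^{(m)}\in S^{-\rho}$ and $a^{(m)}\in S^{-1}$. Since $(Z+2)L^{(m)}=L^{(m)}Z+L^{(m+1)}$,
$$(Z+2)^kL=\sum_{j\le k}\binom kjL^{(k-j)}Z^j.\tag{3}$$

Besides standard interior elliptic regularity and the strong Huygens principle, we use three published results.

**(F1)** [BR, Theorems 1.2 and 1.5, with $n=0$]. Suppose $0\le a_0\in C_c^\infty$ satisfies (GCC), and let $z_0>0$. Then for $\operatorname{Im}z>0$ and $|z|\ge z_0$,
$$\|\langle x\rangle^{-1}(H-iza_0-z^2)^{-1}\langle x\rangle^{-1}\|_{L^2\to L^2}\le C/|z|.$$

**(F2)** (De Giorgi–Moser; [LSW].) For a real symmetric uniformly elliptic operator in divergence form, solutions of the homogeneous equation are locally bounded by their $L^2$ norm. The Green functions of balls and of $\mathbb R^d$ lie between $0$ and $C|x-y|^{2-d}$. The constants depend on the coefficients only through the ellipticity bounds.

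**(F3)** (Sz.-Nagy [NF].) A strongly continuous contraction semigroup on a Hilbert space $E$ has the form $\Pi e^{itB}|_E$. Here $B$ is self-adjoint on a larger Hilbert space, and $\Pi$ is the orthogonal projection onto $E$.

## 3. Three interior estimates

The first lemma is a Campanato iteration, as in the work of Avellaneda–Lin.

**Lemma 3.** *For $1\le r\le\ell$ and $v\in H^2(B_\ell)$,*
$$r^{-d/2}\|\nabla v\|_{B_r}\lesssim\ell^{-d/2}\|\nabla v\|_{B_\ell}+\sum_{\substack{s=2^{-j}\ell\ge1\\ j\ge0}}s^{1-d/2}\|Hv\|_{B_s}.$$

*Proof.* Let $\xi(r)$ be the mean of $\nabla v$ on $B_r$. Let $m(r)$ and $e(r)$ be the quadratic means on $B_r$ of $\nabla v$ and $\nabla v-\xi(r)$. Put $D(r)=r^{1-d/2}\|Hv\|_{B_r}$.

Let $v_0$ be harmonic in $B_r$, with the same boundary values as $v$. Testing the equation for $v-v_0$ against $v-v_0$ gives
$$\|\nabla(v-v_0)\|_{B_r}\lesssim r\|Hv\|_{B_r}+\|(G-I)\nabla v_0\|_{B_r}\lesssim r^{d/2}\big(D(r)+r^{-\rho'}m(r)\big).$$
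In the last step we used $|\nabla v_0|\lesssim m(r)$ on $B_{r/2}$, and $|G-I|\lesssim r^{-\rho'}$ outside $B_{r/2}$.

Also $\|\nabla v_0-\xi(r)\|_{B_r}\le\|\nabla v-\xi(r)\|_{B_r}$. So for $\theta\le\frac12$, the oscillation of $\nabla v_0$ on $B_{\theta r}$ is at most $C\theta e(r)$. For a small fixed dyadic $\theta$ we obtain
$$e(\theta r)\le\tfrac12e(r)+C\big(D(r)+r^{-\rho'}m(r)\big),\qquad|\xi(\theta r)|\le|\xi(r)|+\theta^{-d/2}e(r).$$
The quantity $Y=|\xi|+2\theta^{-d/2}e$ is comparable to $m$ and satisfies
$$Y(\theta r)\le(1+Cr^{-\rho'})Y(r)+CD(r).$$
Iterate along the radii $\theta^j\ell\ge1$. The product of the factors $1+C(\theta^j\ell)^{-\rho'}$ is bounded independently of $\ell$. ∎

**Lemma 4.** *Let $n_0=4d+2$. If $w$ is smooth, $Lw=0$ and $\ell\ge1$, then at each fixed time*
$$\sup_{B_\ell}\Big(|w|+\ell|\partial_tw|+\frac{\ell|\nabla w|}{\omega(\ell)}\Big)\lesssim\ell^{-d/2}\sum_{j\le n_0}\|(\ell\partial_t)^jw\|_{B_{2\ell}}.$$

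*Proof.* Rescale $(t,x)$ by $\ell$. The coefficients become $G(\ell x)$ and $a_\ell=\ell a(\ell x)\lesssim|x|^{-1}$, so $a_\ell$ is bounded in $L^{2d/3}(B_2)$. Write $H_\ell$ for the rescaled operator.

Let $B'\Subset B$ be balls, $q\ge2$, $1\le s\le q$ and $\frac1s-\frac1q<\frac2d$. Subtracting the Green potential of $H_\ell v$ and using (F2) gives
$$\|v\|_{L^q(B')}\lesssim\|v\|_{L^2(B)}+\|H_\ell v\|_{L^s(B)}.$$
Apply this to $H_\ell\partial_t^jw=-\partial_t^{j+2}w-a_\ell\partial_t^{j+1}w$, with $\frac1s=\frac1r+\frac3{2d}$ and $\frac1q=\frac1r-\frac1{4d}$. It improves local $L^r$ bounds, $r\ge2$, to local $L^q$ bounds, at the cost of two time derivatives. After $2d$ steps, $w$, $\partial_tw$ and $\partial_t^2w$ are bounded on $B_{3/2}$.

Return to the original variables and normalize the right side of the lemma to equal $\ell$. On $B_{3\ell/2}$ we have shown
$$|w|\lesssim\ell,\qquad|\partial_tw|\lesssim1,\qquad|Hw|\lesssim\ell^{-1}+\langle x\rangle^{-1-\sigma'}.$$
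Caccioppoli's inequality gives $\|\nabla w\|_{B_{5\ell/4}}\lesssim\ell^{d/2}$. Also $s^{1-d/2}\|Hw\|_{B_s}\lesssim s/\ell+s^{-\sigma'}$. Lemma 3 then gives $r^{-d/2}\|\nabla w\|_{B_r}\lesssim\omega(\ell)$ for $1\le r\le5\ell/4$.

For $x\in B_\ell$ let $r=\max(1,|x|)/4$. When $B(x,r)$ is rescaled to unit size, $G$ has uniformly bounded derivatives on it. Hence
$$|\nabla w(x)|\lesssim r^{-d/2}\|\nabla w\|_{B_{5r}}+r\sup_{B(x,r)}|Hw|\lesssim\omega(\ell).\qquad∎$$

Define the regions
$$\Omega_T^\varepsilon=\{T/4<t<4T,\ |x|<\varepsilon T\},\qquad K_T^\varepsilon=\{T/2\le t\le2T,\ |x|\le\varepsilon T/2\}.$$
Fix $\varepsilon\in(0,1)$. If $Lw=0$ and $\varepsilon T\ge4$, then Lemma 4 and the Sobolev inequality in $t$ give
$$\sup_{|x|\le\varepsilon T/4}T^k|\partial\partial_t^kw(T,x)|\lesssim\omega(T)\,T^{-\frac{d+3}2}\sum_{j\le k+n_0+1}T^j\|\partial_t^jw\|_{K_T^\varepsilon}.\tag{4}$$

**Lemma 5.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $T\ge1$, and let $w$ be smooth with $Lw=0$ in $\Omega_T^\varepsilon$. Then for all $k\ge1$,*
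$$T^k\|\partial\partial_t^{k-1}w\|_{K_T^\varepsilon}\le C_{k,\varepsilon}\sum_{j\le k}\|Z^jw\|_{\Omega_T^\varepsilon}.$$
*The same holds with $\Box=\partial_t^2-\Delta$ in place of $L$.*

*Proof.* The operator $\Box$ is a special case of $L$. Rescale to $T=1$. The rescaled coefficients satisfy $|G^{(m)}|\lesssim1$ and $|a^{(m)}|\lesssim|x|^{-1}$, uniformly in $T$. All norms in this proof are space-time norms.

Let $w_j=Z^jw$, and let $\chi\in C_c^\infty(\Omega_1^\varepsilon)$ be real. By (3),
$$Lw_j=-\sum_{i<j}\binom jiL^{(j-i)}w_i.$$
Multiply by $\chi^2\bar w_j$ and integrate by parts. By (2), the damping terms are bounded by multiples of $\|\chi\partial_tw_i\|\,\|\nabla(\chi w_j)\|$, $i\le j$. Therefore
$$\|\chi\nabla w_j\|\le C_1\|\chi\partial_tw_j\|+C_{j,\chi}\Big(\|w_j\|_{\operatorname{supp}\chi}+\sum_{i<j}\|\chi\partial w_i\|\Big),$$
where $C_1\ge1$ is independent of $j$, $\chi$ and $\varepsilon$. The identity $t\partial_t=Z-x\cdot\nabla$ gives
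$$\|\chi\partial_tw_j\|\le4\|\chi w_{j+1}\|+4\varepsilon\|\chi\nabla w_j\|.$$
Take $\varepsilon_0=1/(8C_1)$. Induction on $j$ yields
$$\|\chi\partial Z^jw\|\lesssim\sum_{i\le j+1}\|Z^iw\|_{\operatorname{supp}\chi}.$$
Since $Z^j\partial_t=\partial_t(Z-1)^j$, we can apply this successively to $w,\partial_tw,\dots,\partial_t^{k-1}w$ with nested cutoffs. ∎

## 4. A resolvent estimate with a small gain

Let $T\ge1$ and $\operatorname{Im}z=1/T$. Put
$$P(z)=H-iza-z^2,\qquad P^{(m)}(z)=-\operatorname{div}(G^{(m)}\nabla)-iza^{(m)}\quad(m\ge1).$$
Let $\|v\|_z^2=\|\nabla v\|^2+|z|^2\|v\|^2$, and let $\|\cdot\|_{z,*}$ be the dual norm. Thus $\|f\|_{z,*}\le\|f\|/|z|$.

If $P(z)v=f$, the imaginary part of $\bar z\langle f,v\rangle$ gives
$$T^{-1}\|v\|_z^2+|z|^2\|\sqrt a\,v\|^2\lesssim|z|\,|\langle f,v\rangle|.\tag{5}$$
By the Lax–Milgram lemma, $P(z):H^1\to H^{-1}$ is invertible, and
$$\|v\|_z\lesssim T|z|\,\|f\|_{z,*}\le T\|f\|,\qquad|z|\,\|\sqrt a\,v\|\lesssim T^{1/2}\|f\|.\tag{6}$$

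**Proposition 6.** *Let $\nu=T\min(1,|z|)$, so that $\nu\ge1$. For $m\ge1$,*
$$\|P^{(m)}(z)P(z)^{-1}f\|_{z,*}\lesssim T|z|\,\nu^{-\kappa}\|f\|_{z,*}.$$

*Proof.* Set $\ell=\max(1,|z|^{-1})=T/\nu$ and $\lambda=\ell\nu^{1/8}$, so that $\ell\le\lambda\le T$. Let $\varphi=\langle x/\lambda\rangle^{-3}$.

First take $f\in L^2$ with $\|f\|=1$, and let $v=P(z)^{-1}f\in H^2$. Define
$$I_1=\int\varphi|\nabla v|^2,\qquad I_0=|z|^2\int\varphi|v|^2.$$
Steps 1–3 prove
$$I_0+I_1\lesssim T^2\nu^{-2\kappa}.\tag{7}$$

*Step 1: it suffices to bound one of the two terms.* Take the real part of $\langle P(z)v,\varphi v\rangle=\langle f,\varphi v\rangle$. Use $\operatorname{Re}z^2=|z|^2-2T^{-2}$, $|\nabla\varphi|\lesssim\lambda^{-1}$ and (6). This gives
$$\Big|\int\varphi\,G\nabla v\cdot\nabla\bar v-I_0\Big|\lesssim\frac1{|z|^2}+\frac T{|z|}+\frac{T^2}{\lambda|z|}\lesssim T^2\nu^{-1/8}.\tag{8}$$

*Step 2: $|z|\le z_0$, with $z_0\le1$ to be chosen.* We use the Morawetz multiplier
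$$\mathcal M=X\cdot\nabla+\tfrac12\operatorname{div}X,\qquad X=x\langle x/\lambda\rangle^{-1},$$
which is skew-symmetric. The matrix $DX$ is symmetric with $\varphi I\le DX\le I$. Moreover $|X|\le\min(|x|,\lambda)$ and $|\nabla\operatorname{div}X|\lesssim\lambda^{-1}$. Integration by parts gives
$$\begin{aligned}\operatorname{Re}\langle Hv,\mathcal Mv\rangle&=\operatorname{Re}\int\Big(G\nabla v\cdot DX\,\nabla\bar v-\tfrac12(X\cdot\nabla G)\nabla v\cdot\nabla\bar v+\tfrac12\bar v\,G\nabla v\cdot\nabla\operatorname{div}X\Big)\\&\ge I_1-C\int\langle x\rangle^{-\rho}|\nabla v|^2-CT^2\nu^{-1/8}.\end{aligned}$$

By (6) and $a|X|^2\lesssim\lambda$, we have $\|\mathcal Mv\|\lesssim\lambda T$ and $\|\sqrt a\,\mathcal Mv\|\lesssim\lambda^{1/2}T$. Now $Hv=f+z^2v+izav$, the number $\langle v,\mathcal Mv\rangle$ is purely imaginary, and $|\operatorname{Im}z^2|\le2|z|/T$. Hence
$$\operatorname{Re}\langle Hv,\mathcal Mv\rangle\lesssim\lambda T+\lambda^{1/2}T^{3/2}\lesssim T^2\nu^{-1/8}.$$

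Consider the error $\int\langle x\rangle^{-\rho}|\nabla v|^2$. The region $|x|\ge\lambda$ contributes $O(T^2\nu^{-\rho/8})$. For a large fixed $r_0\ge1$, the region $r_0\le|x|\le\lambda$ is absorbed by $I_1$. Thus
$$I_1\le C\|\nabla v\|_{B_{r_0}}^2+CT^2\nu^{-2\kappa}.$$
For $r_0\le r\le\lambda$, Lemma 3, the equation and (6) give
$$\|\nabla v\|_{B_{r_0}}^2\le C(r_0/r)^dI_1+C_r\|Hv\|_{B_r}^2\le C(r_0/r)^dI_1+C_r'\big(T+|z|^2I_0\big).$$
Fix $r$ so large that the first term is absorbed. Then fix $z_0\le1/r$ so small that the term $|z|^2I_0$ is absorbed, using (8). This choice also ensures $r\le\lambda$. Since $T\le T^2/\nu$, (7) follows.

*Step 3: $|z|\ge z_0$.* Bounded trajectories stay in a fixed ball, because $|x(t)|^2$ is strictly convex along the flow when $|x|$ is large. So $a_0=\chi a$ satisfies (GCC) for a suitable $\chi\in C_c^\infty$ with $0\le\chi\le1$. Let $P_0(z)=H-iza_0-z^2$, and note that $P_0(z)^*=P_0(-\bar z)$.

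For $\|g\|=1$ put $y=P_0(-\bar z)^{-1}\langle x\rangle^{-1}g$. By (F1), $|z|\|\langle x\rangle^{-1}y\|\lesssim1$. Then (5), applied to $P_0$, gives $|z|\|y\|\lesssim T^{1/2}$. By the Cauchy–Schwarz inequality, $|z|\|\langle x\rangle^{-1/2}y\|\lesssim T^{1/4}$.

Since $P_0(z)v=f+iz(a-a_0)v$,
$$|z|\,|\langle\langle x\rangle^{-1}v,g\rangle|\lesssim|z|\|y\|+|z|\|\sqrt a\,v\|\cdot|z|\|\langle x\rangle^{-1/2}y\|\lesssim T^{3/4}.$$
Therefore $I_0\le\lambda^2|z|^2\|\langle x\rangle^{-1}v\|^2\lesssim T^{1/4}T^{3/2}$. Together with (8) and $\nu\le T$, this proves (7).

*Step 4: conclusion.* We have $\langle x\rangle^{-1}\lesssim\langle x/\ell\rangle^{-1}(|x|^{-1}+|z|)$. So (2) gives, for any $w\in H^1$,
$$\|P^{(m)}(z)w\|_{z,*}\lesssim\|\langle x\rangle^{-\rho}\nabla w\|+|z|\|\langle x/\ell\rangle^{-1}w\|.$$
Apply this to $v$. Use (7) on $|x|\le\lambda$ and (6) on $|x|\ge\lambda$. We get
$$\|P^{(m)}(z)P(z)^{-1}f\|_{z,*}\lesssim T\nu^{-\kappa}\|f\|.$$

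Finally let $f\in H^{-1}$ and $g=(H-iza+|z|^2)^{-1}f$. This operator is coercive because $\operatorname{Re}(-iza)\ge0$, so $\|g\|_z\lesssim\|f\|_{z,*}$. Moreover
$$P(z)^{-1}f=g+(|z|^2+z^2)P(z)^{-1}g.$$
This gives the required bound with the factor $1+T|z|\nu^{-\kappa}$, and $T|z|\nu^{-\kappa}\ge1$. ∎

## 5. The cost of the scaling field

Let $0<h\le R$ and $R\ge1$. An **$(h,R)$-wave** is a smooth solution of $Lu=0$ whose Cauchy data are supported in $B_R$ and satisfy
$$\|(h\partial_t)^j\partial u(0)\|\le A_j\qquad\text{for all }j\ge0.$$
Constants may depend on the sequence $(A_j)$, which is fixed in each application. Since $U(t)$ is a contraction, the same bounds hold at all later times, up to a constant.

For $T\ge R$ put
$$\mu=T/R,\qquad\Lambda=(T/h)\mu^{-\kappa}.$$
Note that $\Lambda\ge R/h\ge1$.

**Proposition 7.** *Every $(h,R)$-wave satisfies, for all $k\ge0$ and $T\ge R$,*
$$\|\partial Z^ku\|_{[2R,5T]\times\mathbb R^d}\lesssim(T\mu)^{1/2}\Lambda^k.$$

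*Proof. Step 1: reduction to a source term.* Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\tilde u=\chi(t/R)u$ and
$$f=L\tilde u=2R^{-1}\chi'\partial_tu+R^{-1}(R^{-1}\chi''+\chi'a)u,\qquad f_j=(Z+2)^jf.$$
These sources are supported in $R\le t\le2R$, $|x|\lesssim R$. We claim
$$\|(h\partial_t)^nf_j\|_{L^2(\mathbb R^{1+d})}\lesssim R^{-1/2}(R/h)^j.\tag{9}$$

Let $N_k(v)=\sum_{|\alpha|\le k}\|\langle x\rangle^{|\alpha|}\partial_x^\alpha v\|$. Interior regularity on balls of radius comparable to $\langle x\rangle$ gives
$$N_k(\nabla v)\lesssim\|\nabla v\|+N_{k-1}(\langle x\rangle Hv),\qquad k\ge1.$$
For $t\le2R$ we have $\langle x\rangle\lesssim R$ on the support of $u$. Using $Hu=-\partial_t^2u-a\partial_tu$ and $\langle x\rangle a\in S^0$, we obtain
$$N_k(\partial\partial_t^nu)\lesssim N_{k-1}(\partial\partial_t^nu)+R\,N_{k-1}(\partial\partial_t^{n+1}u).$$
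By induction, $N_k(\partial\partial_t^nu)\lesssim(R/h)^kh^{-n}$.

By (2), $N_k(R^{-1}v)+N_k(av)\lesssim N_k(\nabla v)$ when $v$ is supported in $|x|\lesssim R$. Hence $N_k(\partial_t^nf)\lesssim R^{-1}(R/h)^kh^{-n}$. The operator $Z^j$ is a linear combination of the $t^ix^\alpha\partial_t^i\partial_x^\alpha$ with $i+|\alpha|\le j$, so (9) follows.

*Step 2: Fourier–Laplace transform.* Write $\hat w(z)=\int e^{itz}w(t)\,dt$ for $\operatorname{Im}z=1/T$. The Sobolev norms of $Z^k\tilde u$ and of its time derivatives grow at most polynomially, so their transforms exist. Let $g_k=P(z)\widehat{Z^k\tilde u}$. By (3),
$$g_k=\hat f_k-\sum_{j<k}\binom kjP^{(k-j)}(z)P(z)^{-1}g_j.$$

The factor in Proposition 6 satisfies $T|z|\nu^{-\kappa}\le(1+h|z|)\Lambda$. Indeed, if $|z|\ge1/R$ then $\nu\ge\mu$. If $|z|\le1/R$, the factor equals $(T|z|)^{1-\kappa}\le\mu^{1-\kappa}\le\Lambda$.

Induction on $k$ and (6) now give
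$$\|\widehat{Z^k\tilde u}\|_z\lesssim T|z|\|g_k\|_{z,*}\lesssim T\sum_{j\le k}\big((1+h|z|)\Lambda\big)^{k-j}\|\hat f_j\|.$$
By Plancherel's theorem, (9) and $R/h\le\Lambda$,
$$\|e^{-t/T}\partial Z^k\tilde u\|_{L^2(\mathbb R^{1+d})}\lesssim TR^{-1/2}\Lambda^k=(T\mu)^{1/2}\Lambda^k.\qquad∎$$

**Corollary 8.** *Every $(h,R)$-wave satisfies, for $k\ge1$ and $T\ge8R$,*
$$\|(h\partial_t)^k\partial u(T)\|_{B_{\varepsilon_0T/4}}\lesssim\mu^{1/2-\kappa k}.$$

*Proof.* Apply Lemma 5 to $\partial_tu$ and use Proposition 7. This gives
$$\|(h\partial_t)^k\partial u\|_{K_T^{\varepsilon_0}}\lesssim T^{1/2}\mu^{1/2-\kappa k}.$$
Now apply (1) to $(h\partial_t)^ku$ and average over $s\in[T-\varepsilon_0T/(4c_0),\,T]$. ∎

## 6. Pointwise decay and the Huygens principle

Let $\beta_*=\sigma$ if $d$ is odd, and $\beta_*=0$ if $d$ is even. Then $p(t)\asymp\omega(t)t^{-d-\beta_*}$.

**Proposition 9.** *For $\beta=\beta_*$ there are $\varepsilon\in(0,\varepsilon_0]$ and $\gamma\ge\frac12$, both independent of $k$, such that every $(R,R)$-wave satisfies*
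$$t^k|\partial\partial_t^ku(t,x)|\lesssim\omega(t)\,t^{-d/2-\beta}\,(t/R)^{\gamma+(1-\kappa)k}\tag{10}$$
*for all $k\ge0$, whenever $\max(|x|,R)\le\varepsilon t$.*

*Proof.* Since $h=R$, we have $\Lambda=\mu^{1-\kappa}$. For $T\ge8R$, Lemma 5, (2) and Proposition 7 give
$$T^j\|\partial_t^ju\|_{K_T^{\varepsilon_0}}\lesssim\sum_{i\le j}\|Z^iu\|_{\Omega_T^{\varepsilon_0}}\lesssim T^{3/2}\mu^{1/2+(1-\kappa)j}.$$
By (4), the statement holds with $\beta=0$ and $\varepsilon=\varepsilon_0/8$.

It remains to treat odd $d$ and $\sigma>0$, where $\omega=1$. We show that if the statement holds for some $\beta$, then it holds for
$$\beta'=\min(\beta+\sigma',\sigma),$$
with new $\varepsilon$ and $\gamma$. Finitely many such steps reach $\beta=\sigma$.

*Localization of the source.* Let $\eta=1/(16(1+c_0))$ and $\varepsilon'=\varepsilon\eta/2$, and suppose $R\le\varepsilon'T/4$. For a function $\psi(t,x)$ define
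$$Q_\psi u=\operatorname{div}\big(\psi(G-I)\nabla u\big)-\psi a\,\partial_tu,$$
so that $\Box u=Q_1u$. Let
$$\mathcal IF(t)=\int_0^t\frac{\sin((t-s)|D|)}{|D|}F(s)\,ds,\qquad\text{so that}\quad\|\mathcal IF(t)\|\le\int_0^t\|F(s)\|_{\dot H^{-1}}ds.$$
For $F\in C_c^\infty(\{t>0\})$ we have $\partial_t\mathcal IF=\mathcal I\partial_tF$ and $Z\mathcal IF=\mathcal I(Z+2)F$.

Let $(t,x)\in\Omega_T^{\varepsilon'}$. Then $t-|x|-R\ge T/8$. By the strong Huygens principle, the free wave with the same data as $u$ vanishes at $(t,x)$. For the same reason, the source $Q_1u$ contributes only near points $(s,y)$ with $t-s=|x-y|$. On its support $|y|\le R+c_0s$, so such points have $s\ge2\eta T$.

Choose $\theta\in C_c^\infty(\eta,5)$ equal to $1$ near $[2\eta,4]$, and $\zeta\in C_c^\infty(B_{2\varepsilon'})$ equal to $1$ on $B_{\varepsilon'}$. Put
$$\psi_1=\theta(t/T)\zeta(x/T),\qquad\psi_2=\theta(t/T)\big(1-\zeta(x/T)\big),\qquad w_i=\mathcal IQ_{\psi_i}u.$$
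We have shown that $u=w_1+w_2$ in $\Omega_T^{\varepsilon'}$.

*The near part.* The hypothesis (10) applies on $\operatorname{supp}\psi_1$. We have $|G-I|+|x|a\lesssim\langle x\rangle^{-\sigma'}$ and $\|\langle x\rangle^{-\sigma'}\|_{B_T}\lesssim T^{d/2-\sigma'}$. The dual form of (2) gives
$$T^k\|\partial_t^kQ_{\psi_1}u(t)\|_{\dot H^{-1}}\lesssim T^{-\sigma'-\beta}\mu^{\gamma+(1-\kappa)k}.$$
Hence
$$T^k\|\partial_t^kw_1(t)\|\lesssim T^{1-\sigma'-\beta}\mu^{\gamma+(1-\kappa)k}.$$

*The far part.* On $\operatorname{supp}\psi_2$ we have $|x|\ge\varepsilon'T$. So for every $m$,
$$|Z^m(\psi_2(G-I))|+|x|\,|Z^m(\psi_2a)|\lesssim T^{-\sigma}.$$
Commute as in (3), and use the dual form of (2) and Proposition 7. Since $\eta T\ge2R$, we get
$$\|Z^kw_2(t)\|\lesssim T^{-\sigma}\sum_{j\le k}\int_{\eta T}^{5T}\|\partial Z^ju(s)\|\,ds\lesssim T^{1-\sigma}\mu^{1/2+(1-\kappa)k}.$$
Also $\Box w_2=0$ in $\Omega_T^{\varepsilon'}$, so Lemma 5 applies to $w_2$.

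Adding the two parts gives, for all $k$,
$$T^k\|\partial_t^ku\|_{K_T^{\varepsilon'}}\lesssim T^{3/2-\beta'}\mu^{\gamma+(1-\kappa)k}.$$
By (4), the bound (10) holds with $(\beta,\varepsilon,\gamma)$ replaced by $(\beta',\varepsilon'/4,\gamma+n_0+1)$. ∎

## 7. Proof of Theorem 1

**Proposition 10.** *Let $M>0$, $R_1,R_2\ge1$ and $R=\max(R_1,R_2)$. If the data $V$ of $u$ are smooth and supported in $B_{R_2}$, then for $T\ge2$,*
$$\|\partial u(T)\|_{B_{R_1}}\le C_M\Big((R_1R_2)^{d/2}p(T)+(R/T)^M\Big)\|V\|_E.$$

*Proof.* Normalize $\|V\|_E=1$, and take $\varepsilon,\gamma$ from Proposition 9. Put
$$C_0=1+3c_0,\qquad h_1=\varepsilon T/(8C_0).$$
We may assume $R\le h_1$, since otherwise the energy inequality suffices.

*Step 1: frequency decomposition.* Fix an integer $N$ with $\kappa N>\gamma+d/2$ and $\kappa(N-3)\ge M+\frac12$. Choose a real $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$ and $\int s^j\phi=0$ for $1\le j<N$. The moments of $(s\phi)'$ of orders $0,\dots,N-1$ vanish. So $(s\phi)'=(-1)^N\psi^{(N)}$ for some $\psi\in C_c^\infty(0,1)$. Define
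$$\Phi_h=\int\phi(s)U(hs)\,ds,\qquad\Psi_h=\int\psi(s)U(hs)\,ds,\qquad\Theta_h=h\mathcal A\Phi_h=-\int\phi'(s)U(hs)\,ds.$$
These operators commute, and each spreads supports by at most $c_0h$. Integration by parts shows that $(h\mathcal A)^j\Phi_h$ and $(h\mathcal A)^j\Psi_h$ are bounded on $E$ uniformly in $h$, and that $-h\partial_h\Phi_h=(h\mathcal A)^N\Psi_h$. Since $\Phi_h\to I$ strongly as $h\to0$,
$$V=\Phi_{h_1}^3V+3\int_0^{h_1}(h\mathcal A)^N\Psi_h\Phi_h^2V\,\frac{dh}h.\tag{11}$$

*Step 2: a Bernstein inequality.* We claim
$$\|\Phi_hV\|_E\lesssim(R_2/h)^{d/2}\qquad\text{for }h\ge R_2.\tag{12}$$
Take smooth compactly supported $W$ with $\|W\|_E=1$, and let $w$ be the solution with data $\Phi_hJW$. Then $\Phi_h^*W=(w,-\partial_tw)|_{t=0}$.

Lemma 4, applied to $\partial_tw$ with $\ell=h$, gives $|\partial_tw|+h|\partial_t^2w|\lesssim h^{-d/2}$ on $B_h$ at $t=0$. Hence $|Hw|\lesssim h^{-d/2}|x|^{-1}$ there. Writing $V=(u_0,u_1)$ and using (2),
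$$|\langle\Phi_hV,W\rangle_E|=\Big|\int u_0\overline{Hw}-u_1\overline{\partial_tw}\Big|\lesssim h^{-d/2}\int_{B_{R_2}}\Big(\frac{|u_0|}{|x|}+|u_1|\Big)\lesssim(R_2/h)^{d/2}.$$

*Step 3: the range $R\le h\le h_1$.* By (12), the solution with data $\Psi_h\Phi_h^2V$ is $(R_2/h)^{d/2}$ times a $(C_0h,C_0h)$-wave. Apply Proposition 9 with $k=N$. The integrand in (11) contributes to $\|\partial u(T)\|_{B_{R_1}}$ at most a constant times
$$R_1^{d/2}(R_2/h)^{d/2}\,\omega(T)T^{-d/2-\beta_*}(T/h)^{\gamma-\kappa N}\asymp(R_1R_2)^{d/2}p(T)\,(h/T)^{\kappa N-\gamma-d/2}.$$
Its integral against $dh/h$ is $O((R_1R_2)^{d/2}p(T))$. The term $\Phi_{h_1}^3V$ satisfies the same bound, by (12) and Proposition 9 with $k=0$.

*Step 4: the range $0<h\le R$.* By (F3), $\Theta_h=\Pi\,m(hB)|_E$, where $m$ is a Schwartz function with $m(0)=0$. The spectral theorem gives
$$\int_0^\infty\big(\|\Theta_hW\|_E^2+\|\Theta_h^*W\|_E^2\big)\frac{dh}h\lesssim\|W\|_E^2.\tag{13}$$

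The image of the integrand of (11) under $U(T)$ is $\Theta_hY_h$, where
$$Y_h=(h\mathcal A)^{N-2}U(T)\Psi_h\Theta_hV.$$
Choose $\zeta\in C_c^\infty(B_{C_0R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{(1+c_0)R}$ and $|\nabla\zeta|\lesssim1/R$. By finite speed of propagation, $\Theta_hY_h=\Theta_h(\zeta Y_h)$ on $B_{R_1}$.

The solution $u_h$ with data $\Psi_h\Theta_hV$ is $\|\Theta_hV\|_E$ times an $(h,C_0R)$-wave. Corollary 8 gives
$$\|\zeta Y_h\|_E\lesssim\|(h\partial_t)^{N-2}\partial u_h(T)\|_{B_{C_0R}}+\frac hR\|(h\partial_t)^{N-3}\partial_tu_h(T)\|_{B_{C_0R}}\lesssim(R/T)^M\|\Theta_hV\|_E.$$
By duality and both parts of (13),
$$\Big\|\int_0^R\Theta_h(\zeta Y_h)\frac{dh}h\Big\|_E\lesssim\Big(\int_0^R\|\zeta Y_h\|_E^2\frac{dh}h\Big)^{1/2}\lesssim(R/T)^M.\qquad∎$$

*Proof of Theorem 1.* The case $\delta=0$ is the energy inequality. Let $\delta>0$ and $\|\langle x\rangle^\delta\partial u(0)\|=1$.

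Use a dyadic partition of unity to write the data as $\sum V_{R_2}$ over $R_2=1,2,4,\dots$. Here $V_{R_2}$ is compactly supported in $B_{R_2}$, and vanishes on $B_{R_2/4}$ if $R_2>1$. By (2), $\|V_{R_2}\|_E\lesssim R_2^{-\delta}$. Proposition 10 applies to each piece by density.

Decompose the weight $\langle x\rangle^{-\delta}$ dyadically as well, with parameter $R_1$. By the energy inequality, the pairs with $\max(R_1,R_2)>t$ contribute $O(t^{-\delta})$ in total. Taking $M>\delta$, the remaining pairs contribute at most a constant times
$$\sum_{R_1,R_2\le t}(R_1R_2)^{-\delta}\Big((R_1R_2)^{d/2}p(t)+\frac{\max(R_1,R_2)^M}{t^M}\Big)\lesssim p(t)\Big(\sum_{R\le t}R^{d/2-\delta}\Big)^2+t^{-\delta}.$$
If $\delta>d/2$, the last dyadic sum is bounded. If $\delta\le d/2$, the first term on the right is $O(t^{-2\delta}\log^3t)=O(t^{-\delta})$. ∎

## 8. Proof of Theorem 2

We add bumps to the coefficients at widely separated scales, and detect the echo of each bump with the Laplace transform.

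Fix a radial $f\in C_c^\infty(B_1)$ with $f\ge0$ and $\int f=1$. All solutions in this section have data $(0,f)$. Fix a nonzero radial $b\in C_c^\infty(\{1<|x|<2\})$ with $b\ge0$, small in $C^1$.

*Adding a bump at scale $\ell\ge2$* means the following. In cases (a)–(c), add $b_\ell=\ell^{-1-\sigma}b(x/\ell)$ to $a$. In case (d), add $\ell^{-\rho}b(x/\ell)I$ to $G$.

We start from $(G,a)=(I,0)$, except in case (b), where we start from $(I,a_*)$. Here $a_*\ge0$ is small, smooth and supported in $\{x_1>0,\ |x|>1\}$. For $|x|\ge2$ it is homogeneous of degree $-1$ and not identically zero.

Any family of bumps with disjoint supports gives coefficients in the required class, with propagation speed at most $2$. In (a)–(c) we can arrange $a\le\eta|x|^{-1-\sigma}$ for a small constant $\eta=\eta(d)$ fixed below, and $a=0$ on $B_1$. In (d), $G=gI$ with $2g-x\cdot\nabla g\ge1$. Then $x\cdot\xi$ is an escape function, so $G$ is nontrapping.

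**Claim.** There is $c>0$ with the following property. Suppose $(G,a)$ contains finitely many bumps, and $(\tilde G,\tilde a)$ is obtained by adding one at a sufficiently large scale $\ell$. Let $u,\tilde u$ be the corresponding solutions and
$$e(t)=\max\big(\|\partial u(t)\|_{B_1},\|\partial\tilde u(t)\|_{B_1}\big).$$
Then $e(t)\ge c\,q(t)$ for some $t\ge\ell/4$.

The claim implies the theorem. At stage $n$, take a large scale $\ell_n$ and either add the bump or not, so that the lower bound holds at some $t_n\ge\ell_n/4$. Then require $\ell_{n+1}\ge8t_n+2$. The bumps have disjoint supports, and later bumps do not affect the solution up to time $t_n$.

*Proof of the claim.* The difference $w=u-\tilde u$ vanishes for $t\le\ell/4$. For $s>0$, the Laplace transform of $u$ is $v=(H+sa+s^2)^{-1}f$. Define $\tilde v$ in the same way, and put $W=v-\tilde v$. Then
$$s|\langle W,f\rangle|+|\langle\partial_{x_1}W,f\rangle|\lesssim\int_{\ell/4}^\infty e(t)\,dt.\tag{14}$$
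In cases (a), (b) and (d) it suffices to bound the left side below by a multiple of $\ell q(\ell)\asymp\int_{\ell/4}^\infty q$. The implicit constants below do not depend on the earlier bumps.

*Case (d).* Take $s=\eta_1/\ell$ with $\eta_1$ small. The function $v$ is radial, and $0\le v\lesssim\langle x\rangle^{2-d}$ by (F2) and the maximum principle. Integrating its equation over $B_r$ gives, for $\ell\le r\le2\ell$,
$$-|\mathbb S^{d-1}|\,r^{d-1}g\,\partial_rv=1-s^2\int_{B_r}v\ge\tfrac12.$$
The same holds for $\tilde v$. Hence
$$s\langle W,f\rangle=s\int(\tilde g-g)\nabla v\cdot\nabla\tilde v\gtrsim\ell^{1-d-\rho},$$
as required.

*Green function bounds for (a)–(c).* Take $s=\ell^{-1}$ in (a) and (b), and $s=\ell^{\sigma-1}$ in (c). Both potentials $\mathcal V=sa+s^2$ and $\mathcal V=s\tilde a+s^2$ satisfy
$$0<\mathcal V\le2\ell^{-2}+\frac{\eta}{\ell|x|}.$$
We check that the Green function $\mathcal G$ of $-\Delta+\mathcal V$ is comparable to $|x-y|^{2-d}$ on $B_{2\ell}\times B_{2\ell}$. The upper bound follows from the maximum principle.

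For the lower bound, rescale to $\ell=1$ and let $\Gamma$ be the kernel of $(-\Delta+2)^{-1}$. Positivity and the resolvent identity give
$$\mathcal G(x,y)\ge\Gamma(x-y)-\eta\int\Gamma(x-\xi)|\xi|^{-1}\Gamma(\xi-y)\,d\xi\ge\Gamma(x-y)-C\eta|x-y|^{2-d}.$$
In the last step we used that one of $|x-\xi|$ and $|\xi-y|$ is at least $|x-y|/2$, and that $\Gamma*|\cdot|^{-1}$ is bounded. A small $\eta$ gives the lower bound.

In particular $\tilde v\asymp\ell^{2-d}$ on $\operatorname{supp}b_\ell$. Since
$$(-\Delta+sa+s^2)W=sb_\ell\tilde v,\tag{15}$$
we obtain $W\ge0$ everywhere, and
$$W\asymp s\,\ell^{3-d-\sigma}\quad\text{on }B_{2\ell}.\tag{16}$$

*Case (a).* By (16), $s\langle W,f\rangle\gtrsim\ell^{1-d-\sigma}$, as required.

*Case (b).* Let $F=(-\Delta+s^2)^{-1}f$. Outside $B_1$, $F$ is the fundamental solution of $-\Delta+s^2$ times a constant comparable to $1$. So there $-\partial_{x_1}F=x_1k(|x|)$ with $k>0$, and $k(r)\asymp r^{-d}$ for $1\le r\le2\ell$. By (15),
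$$-\langle\partial_{x_1}W,f\rangle=s\int x_1k(|x|)\,(aW-b_\ell\tilde v)\,dx.$$
By (16), the part $a_*$ of $a$ contributes at least a constant times
$$\ell^{1-d}\int_{2\le|x|\le\ell}x_1|x|^{-d}a_*\,dx\asymp\ell^{1-d}\log\ell.$$
Each of the finitely many bumps, including the new one, contributes $O(\ell^{1-d})$. For large $\ell$, the left side of (14) is therefore $\gtrsim\ell^{1-d}\log\ell$, as required.

*Case (c).* Suppose $e(t)\le t^{-d+|\sigma|/3}$ for all $t\ge\ell/4$. Put $y(t)=\langle\partial_tw(t),f\rangle$. Then $(1+t^{3/2})y$ is integrable.

For any $\tau>0$, (15) shows that the Laplace transform of $y$ at $\tau$ equals $\tau^2\int b_\ell\,v(\tau)\tilde v(\tau)$. This is $O(\tau^2)$ as $\tau\to0$, so $\int y\,dt=\int ty\,dt=0$.

Now take $s=\ell^{\sigma-1}$. By (16) and the inequality $|e^{-r}-1+r|\le r^{3/2}$ for $r\ge0$,
$$s\,\ell^{2-d}\lesssim\int_{\ell/4}^\infty(e^{-st}-1+st)\,y(t)\,dt\lesssim s^{3/2}\ell^{5/2-d+|\sigma|/3}.$$
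This says $1\lesssim\ell^{-|\sigma|/6}$, which is false for large $\ell$. The claim, and with it Theorem 2, is proved. ∎
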